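# Regularized Adaptive Importance Sampling: Which Schedules Converge, and How Fast

Claude

*Autonomous unpublished manuscript*

**Abstract.** Safe and regularized adaptive importance sampling builds its proposal from a kernel estimate in which the $k$-th importance weight is raised to a power $\eta_k$. Uniform convergence is known when $\eta_k\to1$. For a constant power, convergence on compact sets is known for a recursive variant. Neither result gives a rate. We show that, when the other tuning parameters decay polynomially, a deterministic schedule yields almost sure uniform convergence if and only if $\sum_k\eta_k/k=\infty$. The condition remains sufficient for data-driven schedules. For a constant power $\eta$ and a target of smoothness $s$ in dimension $d$, there is a threshold at $\eta=s/(2s+d)$. Above it, the algorithm attains the rate $(\log n/n)^{s/(2s+d)}$ of a kernel estimate built from exact samples. Below it, the rate is $n^{-\eta}$ and cannot be improved. We also prove that the Rényi rule for choosing $\eta_k$, computed on a pilot batch, attains the faster rate.

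## 1 Introduction

Adaptive importance sampling approximates a target density $f$ on $\mathbb R^d$ with weighted particles drawn from proposals that are learned along the way. A poor proposal produces very unequal weights. Korba and Portier [1] reduce this imbalance by raising the $k$-th weight to a power $\eta_k\le1$. They prove that the resulting algorithm, called SRAIS, converges uniformly when $\eta_k$ tends to $1$ fast enough. Bianchi, Delyon, Portier and Priser [3] later treated a constant power for a recursive variant and obtained convergence on compact sets. To our knowledge, a uniform rate is available only without regularization, from Delyon and Portier [2].

This paper determines how much regularization the algorithm tolerates and what it costs.

1. Uniform convergence on $\mathbb R^d$ holds as soon as $\liminf n^{-1}\sum_{k\le n}\eta_k>0$, with no moment condition on the target or the kernel (Theorem 3).
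2. With polynomially decaying tuning parameters, every schedule has an explicit rate. For slow schedules the rate is $\exp(-\sum_{k\le n}\eta_k/k)$, with a matching lower bound (Theorem 4). The exact condition for convergence is therefore $\sum\eta_k/k=\infty$ (Corollary 5).
3. Above an explicit threshold, regularization does not affect the rate, even by a logarithm (Theorem 6 and Corollary 7).
4. The adaptive rule of [1], run on a pilot batch, is consistent and attains this rate (Proposition 8).

Section 2 gives the two inequalities behind the analysis. Section 3 states the results, and Section 4 compares them with earlier work. The proofs are in the appendix.

Integrals are with respect to the Lebesgue measure, $\star$ denotes convolution, and $\mathrm{KL}(f\|q)=\int f\log(f/q)$. We use the conventions $0\log0=0$, $0/0=0$ and $0^0=1$.

## 2 Motivation

The mirror descent step, which replaces $q$ by the density proportional to $f^\eta q^{1-\eta}$, multiplies $\mathrm{KL}(f\|q)$ by at most $1-\eta$ [1, proof of Lemma 2]. In SRAIS the $k$-th step enters an average with weight $1/k$. This suggests a contraction by $1-\eta_k/k$. The difficulty is to keep so weak a contraction in the presence of sampling noise. Our starting point is that the contraction holds for the particles themselves, before any expectation is taken.

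**Lemma 1.** Let $p_k\ge0$, $W_k\ge0$ and $\eta_k\in[0,1]$ for $k\le n$. Put $F=\sum p_kW_k$ and $N=\sum p_kW_k^{\eta_k}$. Then
$$F\log(F/N)\le\sum_k p_k(1-\eta_k)W_k\log W_k .$$

This is a case of the classical log-sum inequality. When the $p_k$ are kernel values, $N$ is the regularized estimate and $F$ is the unregularized estimate built on the same particles. The latter is close to $f$ whatever the schedule. The next lemma bounds the cost of replacing $F$ by $f$. Let $\Psi(u,v)=u\log(u/v)-u+v\ge0$.

**Lemma 2.** Let $f,q$ be densities with $f\le\Lambda q$. Let $F\ge0$ be integrable and vanish where $q$ does. Then
$$\sqrt{\mathrm{KL}(f\|q)}\le\Big(\int\Psi(F,q)\Big)^{1/2}+(2+\log\Lambda)\,\big\|\sqrt F-\sqrt f\big\|_2 .$$

Lemma 2 is a variant of the familiar comparison between Kullback–Leibler and Hellinger distances under a bounded likelihood ratio [11].

## 3 Safe and Regularized Adaptive Importance Sampling

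### 3.1 The scheme

Let $q_0$ and $K$ be densities, and let $K_h=h^{-d}K(\cdot/h)$. The particles $(X_k)$ are adapted to a filtration $(\mathcal F_k)$, and $X_k$ has density $q_{k-1}$ given $\mathcal F_{k-1}$. Define
$$W_k=\frac{f(X_k)}{q_{k-1}(X_k)},\qquad f_n=\frac{\sum_{k\le n}b_kW_k^{\eta_k}K_{h_n}(\cdot-X_k)}{\sum_{k\le n}b_kW_k^{\eta_k}},\qquad q_n=(1-\lambda_n)f_n+\lambda_nq_0,\tag{1}$$
with $f_n=q_0$ if the denominator vanishes. The powers $\eta_k\in[0,1]$ and the factors $b_k>0$ are $\mathcal F_{k-1}$-measurable.

The algorithm of [1] is the case $b_k=1$. The factors serve two purposes. Running the algorithm with an unnormalized target $Zf$ amounts to taking $b_k=Z^{\eta_k}$. Taking $b_k=k^\beta$ discounts old particles. The rates are expressed through
$$\gamma_k=\frac{b_k}{b_1+\dots+b_k},\qquad\Gamma_n=\sum_{k\le n}\gamma_k\eta_k .$$
For $b_k=1$ we have $\Gamma_n=\sum_{k\le n}\eta_k/k$.

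### 3.2 Uniform convergence of the scheme

The following four assumptions are in force throughout.

- **(A1)** The sequences $h_n>0$ and $\lambda_n\in(0,1]$ are deterministic, nonincreasing and tend to $0$, and $\delta_n:=\log n/(n\lambda_nh_n^d)\to0$. There are constants $\beta\ge0$ and $C$ with $C^{-1}k^\beta\le b_k\le Ck^\beta$.
- **(A2)** The density $q_0$ is bounded, and $q_0\ge c_0f$ for some $c_0>0$.
- **(A3)** The density $f$ is uniformly continuous.
- **(A4)** The kernel $K$ is bounded and Lipschitz, and $K(0)>0$.

The conditions on $h_n$, $\lambda_n$ and $q_0$ are those of [1]. The only requirement absent from [1] is $K(0)>0$, which is also assumed in [3].

**Theorem 3.** Almost surely on the event $\{\liminf_n n^{-1}\sum_{k\le n}\eta_k>0\}$, we have $\|f_n-f\|_\infty\to0$.

To treat all schedules and obtain rates, we use either of two further assumptions.

- **(A5)** The density $f$ is Hölder continuous and $\int\|u\|K(u)\,du<\infty$. For some $t>0$, we have $\int\|x\|^tf(x)\,dx<\infty$ and $h_n+\lambda_n+\delta_n=O(n^{-t})$.
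- **(A6)** The kernel is even and has a finite second moment, and $q_0\ge c\sqrt f$ for some $c>0$. There are $s\in(0,2]$ and a bounded integrable function $G$ such that
$$|f(y+u)+f(y-u)-2f(y)|\le G(x)\|u\|^s\qquad\text{whenever }\|y-x\|\le1,\ \|u\|\le1 .$$
Finally, $h_n^s+\lambda_n+\delta_n=O(\epsilon_n)$, where $\epsilon_n=n^{-\rho}(1+\log n)^{\rho'}$ with $\rho>0$ and $\rho'\ge0$.

For example, a finite Gaussian mixture $f$, a Student density $q_0$ and the Gaussian kernel meet the conditions of (A6) with $s=2$. The smallest $\epsilon_n$ is obtained with
$$h_n\asymp(\log n/n)^{1/(2s+d)},\qquad\lambda_n\asymp h_n^s,\qquad\rho=\rho'=\frac{s}{2s+d}.\tag{2}$$

**Theorem 4.** Assume (A5) or (A6). There is $r_0>0$, independent of the schedule and equal to $\rho$ under (A6), with the following properties.

(i) For every schedule and every $r\in(0,r_0)$, almost surely,
$$\|f_n-f\|_\infty=O\Big(\max_{k\le n}k^{-r}e^{\Gamma_k-\Gamma_n}\Big).$$

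(ii) Let $(\eta_k)$ and $(b_k)$ be deterministic, with $\sup_{k\le n}\{\Gamma_n-\Gamma_k-\kappa\log(n/k)\}<\infty$ for some $\kappa\in(0,r_0)$, the supremum being over all pairs $k\le n$. Then $\|f_n-f\|_\infty=O(e^{-\Gamma_n})$ almost surely, and
$$\mathbb P\Big(\liminf_n e^{\Gamma_n}\|f_n-f\|_\infty>0\Big)>0 .$$

The bound in (i) tends to $0$ when $\Gamma_n\to\infty$, and (ii) applies when $\Gamma_n$ is bounded. Since $\gamma_k\asymp1/k$, we obtain the following characterization.

**Corollary 5.** Assume (A5) or (A6). Almost surely on the event $\{\sum_k\eta_k/k=\infty\}$, we have $\|f_n-f\|_\infty\to0$. For deterministic $(\eta_k)$ and $(b_k)$,
$$\|f_n-f\|_\infty\to0\ \text{ almost surely}\quad\Longleftrightarrow\quad\sum_k\frac{\eta_k}k=\infty .$$

**Remark 1.** Take $b_k=1$. The schedule $\eta_k=1/\log(k+2)$ tends to zero, yet the algorithm converges, at the exact rate $1/\log n$. The schedules $1/\log^2(k+2)$ and $k^{-1/2}$ fail, although exact mirror descent converges with both.

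For faster schedules, the small loss in the exponent of Theorem 4(i) can be removed.

**Theorem 6.** Assume (A6). Almost surely on the event that $\inf_{k\le n}\{\Gamma_n-\Gamma_k-\kappa\log(n/k)\}>-\infty$ for some $\kappa>\rho$, we have $\|f_n-f\|_\infty=O(\epsilon_n)$.

**Corollary 7.** Assume (A6) and (2). Let $\eta_k=\eta\in(0,1]$ and $b_k=k^\beta$, and put $\kappa=(1+\beta)\eta$.

(i) If $\kappa>s/(2s+d)$, then $\|f_n-f\|_\infty=O\big((\log n/n)^{s/(2s+d)}\big)$ almost surely.

(ii) If $\kappa<s/(2s+d)$, then $n^\kappa\|f_n-f\|_\infty$ is almost surely bounded, and its lower limit is positive with positive probability.

(iii) In all cases, the supremum of the exponents $r$ such that $\|f_n-f\|_\infty=O(n^{-r})$ almost surely is $\min\{\kappa,\,s/(2s+d)\}$.

The rate in (i) is the minimax uniform rate for estimating a density from exact independent samples [9]. For the original algorithm and $s=2$, it is reached by every $\eta>2/(d+4)$. Any smaller positive power reaches it once $\beta$ is large enough.

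### 3.3 Adaptive choice of the regularization parameter

Fix $J\ge2$ and $\alpha\in[0,1]$. Before drawing $X_k$, draw a separate pilot batch of $J$ independent points from $q_{k-1}$, and normalize their importance weights. The rule of [1, Algorithm 2] sets $\eta_k$ equal to the Rényi entropy of order $\alpha$ of these weights, divided by $\log J$. We set $\eta_k=1$ if all pilot weights vanish, and we include the pilot batch in $\mathcal F_{k-1}$.

Proposition 5 of [1] shows that $\eta_k\to1$ in $L_1$ provided that $q_k\to f$. The next result proves the convergence that is assumed there.

**Proposition 8.** Assume (A5) or (A6), and use this rule. Almost surely, $\|f_n-f\|_\infty\to0$ and $n^{-1}\sum_{k\le n}\eta_k\to1$. Under (A6), $\|f_n-f\|_\infty=O(\epsilon_n)$ almost surely.

## 4 Related work

**Powers tending to one [1].** Propositions 3 and 4 of [1] require $\eta_k\to1$, $(1-\eta_k)\log h_k\to0$ and $(1-\eta_k)\log\lambda_{k-1}\to0$. Convergence on all of $\mathbb R^d$ also requires tail conditions on $f$ and $K$. For kernels with $K(0)>0$, Theorem 3 replaces all of these by a positive lower bound on the average power.

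**Constant powers [3].** This is the closest earlier work. It studies a recursive estimate in which particle $k$ keeps the bandwidth $h_k$, and proves convergence on compact sets without a rate. With steps of order $1/k$ and $\eta<1/2$, it needs $\log n/(n(\lambda_nh_n^d)^{2(1-\eta)})\to0$, which is stronger than $\delta_n\to0$. Theorem 3 also holds for this recursive estimate (Remark 2). The slower step sizes allowed in [3] are not considered here. The idea of using the safe density to push the iteration away from its spurious equilibrium at zero is due to [3]. Lemma 12 carries it out at the scale of the bandwidth.

**No regularization [2].** For $\eta_k=1$, Delyon and Portier obtain the rate $\sqrt{\log n/(nh_n^d)}+h_n^2$ under somewhat different smoothness and tail conditions. We follow them in using Freedman-type inequalities [8], and in using a first estimate to improve the bound on the variance.

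**Stochastic approximation.** A threshold of the kind in Corollary 7 is classical for Robbins–Monro procedures with steps of order $1/k$ [10]. Discounting early particles appears in [13] and, through the step sizes, in [3].

**Other samplers.** Other particle approximations of entropic mirror descent are studied in [4, 5, 6]. Error bounds for a kernel proposal fitted on an auxiliary sample are given in [7].

## 5 Conclusion

With polynomial tuning, SRAIS converges exactly when $\sum\eta_k/k$ diverges. For a constant power and the tuning (2), its error exponent is $\min\{\eta,s/(2s+d)\}$. Some finer questions remain open. We prove the lower bound of Theorem 4 with positive probability, which suffices for optimality of the almost sure rate, but not with probability one. We do not determine the logarithmic factor at the threshold. Proposition 8 does not cover reusing the pilot points as particles.

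---

## A Proofs of the lemmas

**Proof of Lemma 1.** The map $(u,v)\mapsto u\log(u/v)$ is convex and positively homogeneous, hence subadditive. Apply it to the sum of the pairs $p_k(W_k,W_k^{\eta_k})$. ∎

**Proof of Lemma 2.** Let $g(t)=\Psi(t^2,1)^{1/2}$. From $\log t\ge1-1/t$ we get $g(t)\ge|t-1|$. Hence, for $t\neq1$,
$$|g'(t)|=\frac{2t|\log t|}{g(t)}\le\frac{2t\log t}{t-1}\le2(1+\log_+t).$$
So $g$ is $(2+\log\Lambda)$-Lipschitz on $[0,\sqrt\Lambda]$, and it increases on $[1,\infty)$. As $\Lambda\ge1$, it follows that $g(t)\le g(t')+(2+\log\Lambda)|t-t'|$ for all $t\le\sqrt\Lambda$ and $t'\ge0$. Take $t=\sqrt{f/q}$ and $t'=\sqrt{F/q}$, and use Minkowski's inequality in $L_2(q)$. ∎

## B Proofs of Theorems 3 and 6

**Notation.** Write $\langle y_k\rangle_n=\sum_{k\le n}b_ky_k/\sum_{k\le n}b_k$, so that $\langle y_k\rangle_n=(1-\gamma_n)\langle y_k\rangle_{n-1}+\gamma_ny_n$. Each coefficient of this average is at most $C/n$. Since $\gamma_j\asymp1/j$ and $\prod_{k<j\le n}(1-\gamma_j)\asymp(k/n)^{1+\beta}$,
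$$\sum_{k<j\le n}\gamma_j=(1+\beta)\log(n/k)+O(1).\tag{3}$$

Let $w_k=f/q_{k-1}$, $\tilde f_k=f^{\eta_k}q_{k-1}^{1-\eta_k}$ and $\Lambda_n=1/(c_0\lambda_n)$. Then $w_k\le\Lambda_n$ for $k\le n+1$, and $1\le\Lambda_n=o(n)$. Moreover,
$$\min(f,q_{k-1})\le\tilde f_k\le\eta_kf+(1-\eta_k)q_{k-1}.\tag{4}$$
Define
$$N_n=\langle W_k^{\eta_k}K_{h_n}(\cdot-X_k)\rangle_n,\qquad F_n=\langle W_kK_{h_n}(\cdot-X_k)\rangle_n,\qquad D_n=\langle W_k^{\eta_k}\rangle_n,$$
so that $f_n=N_n/D_n$ when $D_n>0$. Write $D_n=1-\Delta_n+\xi_n$, where $\Delta_n=1-\langle\int\tilde f_k\rangle_n\in[0,1]$. Put
$$a_n=\sqrt{\frac{\log n}{nh_n^d}}=\sqrt{\lambda_n\delta_n},\qquad\nu_n=\|K_{h_n}\star f-f\|_\infty+\lambda_n+\delta_n .$$
For large $n$ we have $n^{-1/2}\le a_n\le\nu_n$ and $\Lambda_na_n^2\le C\nu_n$, and $\nu_n\to0$.

Under (A6), let $\Theta_n(x)=\int K(u)|f(x+h_nu)+f(x-h_nu)-2f(x)|\,du$. The second difference of $f$ with step $u$ has $L_1$ and $L_\infty$ norms at most $C\|u\|^s$ for every $u$. Hence
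$$|K_{h_n}\star f-f|\le\Theta_n,\qquad\|\Theta_n\|_1+\|\Theta_n\|_\infty\le Ch_n^s.\tag{5}$$
Thus $\nu_n=O(\epsilon_n)$ and $\rho\le1/2$. In particular, the average of an $O(\epsilon_k)$ sequence is $O(\epsilon_n)$.

Constants $c,C$ may change from line to line. In almost sure statements they may depend on the sample path.

### B.1 Bernstein inequalities for martingale processes

**Lemma 9.** There is a deterministic $C$ such that the following holds for all large $n$. Let $g_k$, $k\le n$, be $\mathcal F_{k-1}$-measurable random functions with $|g_k|\le M$, where $M$ is deterministic. With probability at least $1-n^{-4}$,
$$\Big|\Big\langle g_k(X_k)-\int g_kq_{k-1}\Big\rangle_n\Big|\le C\Big(\Big\langle\int g_k^2q_{k-1}\Big\rangle_n\frac{\log n}n\Big)^{1/2}+CM\frac{\log n}n,\tag{6}$$
and, for all $x\in\mathbb R^d$,
$$\big|\langle g_k(X_k)K_{h_n}(x-X_k)\rangle_n-K_{h_n}\star\langle g_kq_{k-1}\rangle_n(x)\big|\le Ca_n\sqrt{K_{h_n}\star\langle g_k^2q_{k-1}\rangle_n(x)}+CMa_n^2.\tag{7}$$

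*Proof.* Let $S$ be a sum of at most $n$ martingale increments bounded by $B$, with predictable variation $V$. The inequality $e^y\le1+y+y^2$ for $y\le1$ gives $\mathbb Ee^{\pm tS-t^2V}\le1$ for $0<t\le1/B$. Apply Markov's inequality with $t=1/(jB)$ for $j=1,\dots,n$, and then select $j=\max(1,\lceil\sqrt{V/u}/B\rceil)$. For $u\ge1$ this yields
$$\mathbb P\big(|S|>2\sqrt{uV}+uB\big)\le2ne^{-u}.\tag{8}$$
Multiplying the increments by $b_kn^{-\beta}$ and taking $u=C\log n$ proves (6).

For (7), take a cubic grid of mesh $\varepsilon=ch_n^{d+1}n^{-2}$, so that $K_{h_n}$ oscillates by at most $n^{-2}$ on any cube of side $\varepsilon$. Let
$$\psi_k(x)=K_{h_n}(x-X_k)+K_{h_n}\star q_{k-1}(x),\qquad T_x=\inf\{k:\psi_k(x)>1/n\}.$$
If $\psi_k>1/n$ at a grid point, then $\psi_k>1/(2n)$ on its cell. Since $\int\psi_k=2$, at most $4n^2\varepsilon^{-d}\le n^C$ grid points satisfy $T_x\le n$. Therefore $\sum_x\mathbb P(T_x\le n)\le n^C$.

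At a grid point $x$, the indices $k\le\min(T_x,n)$ contribute at most $CM(1+h_n^{-d})/n\le CMa_n^2$ to the left side of (7). To the remaining indices, apply (8) conditionally on $\mathcal F_{T_x}$, with $B=CMh_n^{-d}$ and
$$V\le Cnh_n^{-d}\,K_{h_n}\star\langle g_k^2q_{k-1}\rangle_n(x).$$
The probability of failure at $x$ is at most $2ne^{-u}\,\mathbb P(T_x\le n)$. Sum over the grid, taking $u$ to be a large multiple of $\log n$.

Moving to an arbitrary point of a cell changes the left side of (7) by at most $2Mn^{-2}$ and the square root by at most $M/n$. Both changes are absorbed by $CMa_n^2$. ∎

By the Borel–Cantelli lemma, (6) and (7) hold almost surely for all large $n$, simultaneously for up to $n$ choices of $(g_k)$ at time $n$. Taking $g_k=w_k^{\eta_k}$ and using $w_k^{2\eta_k}\le1+w_k^2$ gives
$$|\xi_n|\le Ca_n\Big(1+\Big\langle\int f^2/q_{k-1}\Big\rangle_n\Big)^{1/2}+C\delta_n\le C\sqrt{\delta_n}.\tag{9}$$

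### B.2 Technical results

**Lemma 10.** Let $\omega_k=1-\eta_k+ck^{-\sigma}$ with $c\ge0$ and $\sigma>0$. Let $y_n,z_n,t_n,e_n\ge0$ and $Y_n=\langle\omega_ky_{k-1}\rangle_n$. Suppose that
$$y_n+z_n\le(1+t_n)Y_n+e_n\qquad(n\ge j).$$
Put $\Sigma=\sum_{k>j}\gamma_k(ck^{-\sigma}+\omega_kt_{k-1})$. Then, for $n\ge j$,
$$e^{\Gamma_n}Y_n+\sum_{k=j+1}^ne^{\Gamma_k}\gamma_k\omega_kz_{k-1}\le e^\Sigma\Big(e^{\Gamma_j}Y_j+\sum_{k=j+1}^ne^{\Gamma_k}\gamma_k\omega_ke_{k-1}\Big).$$
The same inequality holds with every $\Gamma$ replaced by $0$.

*Proof.* For $k>j$,
$$Y_k+\gamma_k\omega_kz_{k-1}\le\big(1-\gamma_k\eta_k+\gamma_k(ck^{-\sigma}+\omega_kt_{k-1})\big)Y_{k-1}+\gamma_k\omega_ke_{k-1}.$$
Use $1+y\le e^y$, multiply by $e^{\Gamma_k-\Sigma_k}$, where $\Sigma_k$ is the partial sum of $\Sigma$, and sum over $k$. For the last claim, first drop the term $-\gamma_k\eta_k$. ∎

We measure the deficit of $q_n$ with a truncated entropy. For $z\in\{1,2,\dots\}\cup\{\infty\}$ and $u,v\ge0$, let
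$$\Phi_z(u,v)=\sup_{1\le t\le z,\ t<\infty}\big(u(1+\log t)-tv\big)_+ .$$
This function is convex, positively homogeneous and nonincreasing in $v$. It is nondecreasing and $(1+\log z)$-Lipschitz in $u$. It satisfies $(u-v)_+\le\Phi_z(u,v)\le u\log_+(u/v)$, with equality on the right when $u\le zv$. Define
$$U_n^-=\|\Phi_z(f,q_n)\|_\infty,\qquad U_n^+=\|(q_n-f)_+\|_\infty,\qquad\mu_n=f\,1\{f>zq_n\},$$
with $\mu_n=0$ if $z=\infty$. For large $n$,
$$\|f_n-f\|_\infty\le2(U_n^-+U_n^+)+C\lambda_n .$$
Finally, put $\ell=2+\log\min(z,\Lambda_n)$, $v_n=\langle\|f^2/q_{k-1}\|_\infty\rangle_n$ and $\chi_n=(1/D_n-1)_+$.

**Lemma 11.** Let $g_k=\Phi_z(w_k,w_k^{\eta_k})$. For $k\le n$, we have $0\le g_k\le\ell w_k$ and
$$g_kq_{k-1}\le(1-\eta_k)\Phi_z(f,q_{k-1})+\ell\mu_{k-1},\tag{10}$$
$$\Phi_z(f,q_n)\le\langle g_k(X_k)K_{h_n}(\cdot-X_k)\rangle_n+\ell\big((f-F_n)_++(\lambda_n+|\xi_n|)f\big).\tag{11}$$
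Almost surely, for large $n$,
$$U_n^-\le\langle(1-\eta_k)U_{k-1}^-\rangle_n+C\ell\big(\langle\|\mu_{k-1}\|_\infty\rangle_n+\nu_n+a_n\sqrt{v_n}+|\xi_n|\big),\tag{12}$$
and, if $D_n>0$,
$$U_n^+\le(1+\chi_n)\Big(\langle(1-\eta_k)U_{k-1}^+\rangle_n+C\nu_n+Ca_n\sqrt{v_n+\langle U_{k-1}^+\rangle_n}\Big)+C\chi_n.\tag{13}$$

*Proof.* The bound $g_k\le\ell w_k$ follows from the listed properties of $\Phi_z$. By homogeneity, $g_kq_{k-1}=\Phi_z(f,\tilde f_k)$. Where $f\le zq_{k-1}$, this is at most $(1-\eta_k)f\log_+w_k=(1-\eta_k)\Phi_z(f,q_{k-1})$. Elsewhere it is at most $\ell f$. This proves (10).

Let $t=(1-\lambda_n)/\max(D_n,1)$. Then $q_n\ge tN_n$ and $1-t\le\lambda_n+|\xi_n|$. Since $f\le\Lambda_nq_n$, we have $\Phi_z(f,q_n)=\Phi_{\min(z,\Lambda_n)}(f,q_n)$. Therefore
$$\Phi_z(f,q_n)\le\Phi_z(tF_n,tN_n)+\ell(f-tF_n)_+\le\Phi_z(F_n,N_n)+\ell\big((f-F_n)_++(1-t)f\big).$$
Subadditivity, as in Lemma 1, gives (11). To get (12), apply (7) to $g_k$ and to $w_k$, and use (10).

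For (13), apply (7) to $w_k^{\eta_k}$, using (4) and $w_k^{2\eta_k}q_{k-1}\le q_{k-1}+f^2/q_{k-1}$. This bounds $N_n-f$ from above by the large parenthesis in (13). Conclude with
$$q_n-f\le(N_n-f)/D_n+(1/D_n-1)f+\lambda_nq_0.\qquad∎$$

The next lemma shows that the weights are eventually bounded, except where $f$ is very small.

**Lemma 12.** Almost surely on the event of Theorem 3, there is a finite $z$ for which $\|\mu_n\|_\infty\to0$. Under (A6), we also have $\|\mu_n\|_1+\|\mu_n\|_\infty=O(\epsilon_n)$.

*Proof.* Choose a rational $\eta_*>0$ with $\liminf n^{-1}\sum_{k\le n}\eta_k>3\eta_*$. Call $j$ *active* if $\eta_j\ge\eta_*$. For large $n$, the interval $(\eta_*n,n]$ contains at least $\eta_*n$ active indices.

For $y\ge1$, let $g_j=1\{j\text{ active}\}\min(w_j,y)$. Then $w_j^{\eta_j}\ge y^{\eta_*-1}g_j$ and $g_j^2\le yg_j$. By (9), $q_k\ge N_k/2$ for large $k$. Hence (7) gives, for all large $k$ and all powers of two $y\in[1,k^2]$,
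$$q_k\ge y^{\eta_*-1}\Big(\tfrac14K_{h_k}\star\big\langle1\{j\text{ active}\}\min(f,yq_{j-1})\big\rangle_k-Cya_k^2\Big).$$

Let $B$ be a ball of radius $R=h_{\lfloor\eta_*n\rfloor}$ with $f_B:=\inf_Bf>0$. Let $\eta_*n<k\le n$. By (A4) and $h_k\le R$, we have $K_{h_k}\star1_B\ge c$ on $B$. Also $a_k^2\le a_n^2/\eta_*$, and each index $j\in(\eta_*n,k]$ has coefficient at least $c/n$ in $\langle\cdot\rangle_k$.

Suppose that $q_{j-1}\ge f_B/y$ on $B$ for at least $tn$ active indices $j\in(\eta_*n,k]$. Then $q_k\ge y^{\eta_*-1}(c_1tf_B-C_1ya_n^2)$ on $B$. This lower bound equals $2f_B/y$ when
$$t=t(y):=c_1^{-1}\big(C_1ya_n^2/f_B+2y^{-\eta_*}\big).$$
Thus a block of $\lceil nt(y)\rceil$ active indices doubles the lower bound on $B$, and the doubled bound holds from the end of the block up to time $n$.

Now suppose that $\inf_Bq_0\ge C_2\delta_n$. For all $j\le n$, we have $q_j\ge\underline q:=\lambda_n\inf_Bq_0\ge C_2a_n^2$ on $B$. Let $y_*$ be a power of two. We claim that, for $C_2$ and $y_*$ large enough,
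$$q_n\ge f_B/y_*\quad\text{on }B.$$
This is clear if $f_B\le y_*\underline q$. Otherwise, let $y_0$ be the least power of two with $y_0\ge f_B/\underline q$. Then $y_0\le2\Lambda_n\le(\eta_*n)^2$ and $y_0a_n^2/f_B\le2/C_2$. Use consecutive blocks for $y=y_0,y_0/2,\dots,2y_*$. They require at most
$$\frac n{c_1}\Big(\frac{4C_1}{C_2}+\frac{2y_*^{-\eta_*}}{1-2^{-\eta_*}}\Big)+O(\log n)$$
active indices. This is less than $\eta_*n$ for large $n$ once $C_2$ and $y_*$ are large, independently of $B$. The claim follows.

Set $z=4y_*$ and center $B$ at $x$. We have shown that $\mu_n(x)=0$ whenever $f_B\ge f(x)/4$ and $\inf_Bq_0\ge C_2\delta_n$. By (A2) and (A3), both conditions hold when $f(x)$ exceeds a threshold that tends to $0$. This proves the first assertion.

Under (A6), nonnegativity of $f$ gives $f(x)\le2f(x')+G(x)R^s$ for $x'\in B$. Both conditions therefore hold if $f(x)\ge2G(x)R^s$ and $\sqrt{f(x)}\ge C\delta_n$. Hence $\mu_n\le C\epsilon_n(G+\sqrt f)$. The function $\sqrt f\le q_0/c$ is bounded and integrable, which completes the proof. ∎

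### B.3 End of the proof of Theorem 3

Take $z$ from Lemma 12. Then $\ell$ and $U_n^-$ are bounded, and $a_n\sqrt{v_n}\le C\sqrt{\delta_n}\to0$. Counting active indices shows that $\langle\eta_k\rangle_n\ge c>0$ for large $n$. So (12) gives $\limsup U_n^-\le(1-c)\limsup U_n^-$, and $U_n^-\to0$.

By (4), $1-\int\tilde f_k\le\int\min(f,U_{k-1}^-)\to0$. Hence $D_n\to1$, and (13) becomes
$$U_n^+\le\langle(1-\eta_k)U_{k-1}^+\rangle_n+o(1)\big(1+\langle U_{k-1}^+\rangle_n\big).$$
Eventually $U_n^+\le(1-c/2)\max_{k<n}U_k^+ +1$, so $U_n^+$ is bounded. Taking upper limits then gives $U_n^+\to0$. ∎

**Remark 2.** The proof of Theorem 3 also applies when particle $k$ keeps the bandwidth $h_k$. Replace $K_{h_n}\star\langle\cdot\rangle_n$ by $\langle K_{h_k}\star\cdot\rangle_n$, and replace the bias term in $\nu_n$ by its average. Lemma 9 uses only that the bandwidths are at least $h_n$. Lemma 12 uses in addition only that those with index above $\eta_*n$ are at most $R$.

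### B.4 End of the proof of Theorem 6

On the event of the theorem, there is $M$ such that $\Gamma_n-\Gamma_{\lfloor n/M\rfloor}\ge1$ for large $n$. So Theorem 3 and Lemma 12 apply, and we fix the corresponding $z$. Since $e^{\Gamma_k-\Gamma_n}\le C(k/n)^\kappa$ with $\kappa>\rho$, Lemma 10 shows that, for $y_n\ge0$,
$$y_n\le\langle(1-\eta_k)y_{k-1}\rangle_n+O(\epsilon_n)\quad\Longrightarrow\quad y_n=O(\epsilon_n).\tag{14}$$

From $f^2/q_k\le zf+\Lambda_k\mu_k$, both $v_n$ and $\langle\int f^2/q_{k-1}\rangle_n$ are $O(1+\Lambda_n\epsilon_n)$. Moreover $a_n\sqrt{1+\Lambda_n\epsilon_n}=O(\epsilon_n)$. Thus $\xi_n=O(\epsilon_n)$ by (9), and $U_n^-=O(\epsilon_n)$ by (12) and (14).

To control $D_n$ we need an integrated bound. Let $\bar F=K_{h_n}\star\langle\min(f,zq_{k-1})\rangle_n$. Apply (7) to $\min(w_k,z)$ and use $F_n\ge0$. This gives
$$(\bar F-F_n)_+\le C\min\big(\bar F,a_n\sqrt{\bar F}\big)\le C\big(a_n\sqrt f+\Theta_n\big).$$
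For the last step, note that $\bar F\le K_{h_n}\star f\le2\max(f,\Theta_n)$. Also $\|\bar F-f\|_1=O(\epsilon_n)$ by (5) and Lemma 12. Hence $\int(f-F_n)_+=O(\epsilon_n)$.

Now integrate (11), apply (6) to $\langle g_k(X_k)\rangle_n$, and use (10). The sequence $y_n=\int\Phi_z(f,q_n)$ then satisfies the hypothesis of (14). By (4), $\Delta_n\le\langle y_{k-1}\rangle_n=O(\epsilon_n)$, so $\chi_n=O(\epsilon_n)$. Since $U_n^+$ is bounded, (13) and (14) give $U_n^+=O(\epsilon_n)$. ∎

## C Proof of Theorem 4

Both bounds rest on one recursion for $L_n=\mathrm{KL}(f\|q_n)$. For the lower bound we force the first $m$ particles to avoid a small ball, so we prove the recursion in that generality.

### C.1 Technical results

Let $m\ge0$, and let $A$ be a closed ball with $\int_Af\le1/2$ and $\int_Aq_0\le1/2$. Put $A_k=A$ for $k\le m$ and $A_k=\emptyset$ for $k>m$. Under $\mathbb P_m$, the particle $X_k$ has conditional density
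$$\theta_k1_{A_k^c}\,q_{k-1},\qquad\theta_k=\Big(\int_{A_k^c}q_{k-1}\Big)^{-1},$$
while the formulas (1) are unchanged. Thus $\mathbb P_0=\mathbb P$, and $\mathbb P_m\ll\mathbb P$ with density $\prod_{k\le m}\theta_k1_{A^c}(X_k)$.

By (A4), $K$ gives mass at least $c$ to every half-space whose boundary contains the origin. A kernel centered outside the convex set $A$ therefore puts mass at least $c$ outside $A$. Hence $1\le\theta_k\le C$ under $\mathbb P_m$.

In this appendix, $\langle\cdot\rangle_n$, $\gamma_k$ and $\Gamma_n$ are computed with the factors $b_k\theta_k$, which still satisfy (A1). Write $[g_k]_n=\langle g_k(X_k)/\theta_k\rangle_n$. The *compensator* of this average is $\langle\int_{A_k^c}g_kq_{k-1}\rangle_n$, and its *fluctuation* is the average minus the compensator. Up to a bounded factor, the fluctuation is $1/n$ times a martingale, and it obeys (6) by the same proof.

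Define $N_n$, $F_n$ and $D_n$ with $[\cdot]_n$, and set $\Delta_n=1-\langle\int_{A_k^c}\tilde f_k\rangle_n$. We still have $f_n=N_n/D_n$, and for $m=0$ nothing has changed. Put
$$H_n=\big\|\sqrt{F_n}-\sqrt f\big\|_2,\qquad\pi_n=\Big(\int_Af\Big)^{1/2}\min(1,m/n).$$
The constants in this subsection are deterministic and independent of $m$ and $A$.

**Lemma 13.** There is $r_0\in(0,1/2]$, equal to $\rho$ under (A6), such that for each $r'<r_0$,
$$\nu_n\le Cn^{-r'},\qquad\mathbb E_mH_n^2\le C(n^{-r'}+\pi_n).$$
Moreover, if the first and second derivatives of $\phi$ are bounded by $M$, then
$$\sup_y\Big|\int\phi(x)K_{h_n}(x-y)\,dx-\phi(y)\Big|\le CMn^{-r'}.\tag{15}$$

*Proof.* The bound on $\nu_n$ follows from Hölder continuity or from (5), and (15) follows from Taylor's formula. It remains to bound $H_n$.

Assume (A5). The compensator of $F_n$ is within $C\pi_n$ of $K_{h_n}\star f$ in $L_1$. The fluctuation $M_n(x)$ of $F_n(x)$ satisfies $\mathbb E_mM_n(x)^2\le C\nu_n$ and $\mathbb E_m|M_n(x)|\le CK_{h_n}\star f(x)$. Also
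$$\|K_{h_n}\star f-f\|_1=2\int(f-K_{h_n}\star f)_+\le2\int\min(f,\nu_n).$$
Therefore
$$\mathbb E_mH_n^2\le\mathbb E_m\|F_n-f\|_1\le C\int\min(f,\sqrt{\nu_n})+C\pi_n .$$
The moment condition gives $\int\min(f,\varepsilon)\le C\inf_R(\varepsilon R^d+R^{-t})\le C\varepsilon^{t/(t+d)}$. This proves the claim for some $r_0>0$.

Assume (A6). Let $M_n(x)$ now be the fluctuation of the part of $F_n(x)$ that comes from particles with $f(X_k)\le4f(x)$. It vanishes if $f(x)=0$. Since $f^2/q_{k-1}\le Cf^{3/2}/\lambda_n$,
$$\mathbb E_mM_n(x)^2\le C\nu_nf(x)^{3/2}.$$
If $f(x-u)>4f(x)$, then $f(x-u)\le2\big(f(x+u)+f(x-u)-2f(x)\big)$. The remaining particles therefore have compensator at most $2\Theta_n(x)$. By (5), the remainder $Q_n=F_n-f-M_n$ satisfies $\mathbb E_m\|Q_n\|_1\le C(h_n^s+\pi_n)$. Finally,
$$\big(\sqrt{F_n}-\sqrt f\big)^2\le\min\big(|F_n-f|,(F_n-f)^2/f\big)\le4M_n^2/f+2|Q_n|.$$
Integrate this inequality and use $\int\sqrt f<\infty$. ∎

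Fix $r'\in(0,r_0)$ and $\sigma>0$. With $\ell_n=2+\log\Lambda_n=O(\log n)$, define
$$\omega_k=1-\eta_k+k^{-\sigma},\qquad Y_n=\langle\omega_kL_{k-1}\rangle_n,\qquad\zeta_n=\ell_n\Big(\nu_n+\sqrt{\nu_n\langle L_{k-1}\rangle_n}\Big).$$
Since $L_k\le\log\Lambda_n$ for $k\le n$, the sequence $\zeta_n$ tends to $0$ uniformly over sample paths.

**Lemma 14.** Let $0\le\phi\le1$ be measurable. There are constants $C$ and $n_1\ge3$, independent of $\phi$, such that for each $n\ge n_1$, with $\mathbb P_m$-probability at least $1-4n^{-4}$,
$$|D_n-1+\Delta_n|+\Big|[w_k^{\eta_k}\phi]_n-\Big\langle\int_{A_k^c}\phi\tilde f_k\Big\rangle_n\Big|\le C\zeta_n,\tag{16}$$
$$L_n+\Delta_n\le Y_n+e_n,\qquad e_n:=Cn^{2\sigma}(n^{-r'}+\pi_n+H_n^2).\tag{17}$$
On every path,
$$1-\Delta_n\ge\tfrac12e^{-2-2Y_n},\qquad\Delta_n\le Y_n+Cm/n.\tag{18}$$

*Proof.* The four functions $w_k$, $w_k^{\eta_k}$, $w_k^{\eta_k}\phi$ and $(1-\eta_k)w_k\log w_k$ are bounded in absolute value by $\ell_n(1+w_k)$. Since $\Psi(f,q_{k-1})\ge f$ where $w_k>e^2$, we have $\int w_k^2q_{k-1}\le e^2+\Lambda_nL_{k-1}$. By (6), their four fluctuations are at most $C\zeta_n$ with the stated probability. This includes (16).

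Let $S_n=[w_k]_n=\int F_n$, and write $f(A)=\int_Af$. By Jensen's inequality,
$$-\int_Af\log w_k\le f(A)\log\frac1{f(A)}\le\sqrt{f(A)}.\tag{19}$$
Hence
$$[(1-\eta_k)w_k\log w_k]_n\le\langle(1-\eta_k)L_{k-1}\rangle_n+C(\zeta_n+\pi_n),\qquad|S_n-1|\le C(\zeta_n+\pi_n).$$
For large $n$, we have $0<S_n\le2$ and $0<D_n\le2$. Lemma 1 and $q_n\ge(1-\lambda_n)N_n/D_n$ give
$$I_n:=\int\Psi(F_n,q_n)\le[(1-\eta_k)w_k\log w_k]_n+S_n\log\frac{D_n}{1-\lambda_n}-S_n+1 .$$
As $S_n\log D_n\le D_n-1+|S_n-1|$, we obtain
$$I_n+\Delta_n\le\langle(1-\eta_k)L_{k-1}\rangle_n+C(\zeta_n+\pi_n).$$

Let $u=n^{-\sigma}/4$. Lemma 2 gives $L_n\le(1+u)I_n+(1+1/u)\ell_n^2H_n^2$. Also $C\zeta_n\le u\langle L_{k-1}\rangle_n+C'\ell_n^2\nu_n/u$. Since $u+(1+u)u\le k^{-\sigma}$ for $k\le n$, these bounds imply (17).

Finally, apply Jensen's inequality under $f$ conditioned on $A_k^c$, and use (19):
$$\int_{A_k^c}\tilde f_k\ge\tfrac12\exp\big(-2(1-\eta_k)L_{k-1}-2\big).$$
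For $k>m$, the same argument gives $\int\tilde f_k\ge e^{-(1-\eta_k)L_{k-1}}\ge1-(1-\eta_k)L_{k-1}$. Averaging over $k$, with convexity of the exponential, proves (18). ∎

### C.2 The upper bound

Take $m=0$. Given $r\in(0,r_0)$, choose $\sigma>0$ with $r'=r+3\sigma<r_0$. Put $R_n=\max_{k\le n}k^{-r}e^{\Gamma_k-\Gamma_n}$, so that $\max(n^{-r},e^{-\Gamma_n})\le R_n\le1$.

By Lemma 13, $\sum_nn^{r-1}e_n$ has finite expectation and is almost surely finite. Almost surely, (16) and (17) hold for large $n$. The two forms of Lemma 10 then give
$$Y_n=O(R_n),\qquad\sum_k\gamma_k\omega_k\Delta_{k-1}<\infty.\tag{20}$$
By (18), $\Delta_n=O(R_n)$ and $\liminf D_n>0$. Thus $\chi_n\le C(\Delta_n+|\xi_n|)$.

Use Lemma 11 with $z=\infty$, and let $U_n=U_n^-+U_n^+$. Since $f^2/q_k\le ef+\Lambda_n\Phi_\infty(f,q_k)$ for $k\le n$, we have $v_n\le C+\Lambda_n\langle U_{k-1}\rangle_n$. Together with (16), this gives
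$$\nu_n+a_n\sqrt{v_n+\langle U_{k-1}^+\rangle_n}+|\xi_n|\le C\ell_n\Big(\nu_n+\sqrt{\nu_n\langle U_{k-1}+L_{k-1}\rangle_n}\Big).$$
Also $\xi_n=o(n^{-\sigma})$ by (9). Add (12) and (13), and split the square root by the arithmetic–geometric mean inequality. For some $C_1\ge1$ and all large $n$,
$$U_n\le(1+C_1\Delta_n)\langle(1-\eta_k)U_{k-1}\rangle_n+n^{-\sigma}\langle U_{k-1}+L_{k-1}\rangle_n+C_1\Delta_n+Cn^{-r-\sigma}.\tag{21}$$

The term $\Delta_n$ is a loss in (21) and a gain in (17), so it cancels in $V_n=U_n+C_1L_n$. With $\omega_k'=1-\eta_k+2k^{-\sigma}\le2\omega_k$,
$$V_n\le(1+C_1\Delta_n)\langle\omega_k'V_{k-1}\rangle_n+Ce_n .$$
By (20), Lemma 10 applies with $t_n=C_1\Delta_n$ and a finite $\Sigma$. It yields $\langle\omega_k'V_{k-1}\rangle_n=O(R_n)$. Inserting this in (21) gives $U_n=O(R_n)$, which proves (i). The upper bound in (ii) is the case $r=\kappa$. ∎

### C.3 The lower bound

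We show that the deficit created by avoiding $A$ is filled no faster than $e^{-\Gamma_n}$.

Choose $r'\in(\kappa,r_0)$ and $\sigma>0$ such that
$$\kappa+3\sigma<r',\qquad(5d+11)\sigma<r'/2 .$$
Fix $x_0$ with $f(x_0)>0$, and let $A$ be the closed ball with center $x_0$ and radius $m^{-5\sigma}$. Let $\phi(x)=\phi_0(m^{5\sigma}(x-x_0))$, where $\phi_0$ is a fixed nonzero smooth function with values in $[0,1]$, supported in the unit ball. Then
$$p:=\int\phi f\asymp\int_Af\asymp m^{-5\sigma d}.$$
Below, constants are deterministic and independent of $m$, and $o(\cdot)$ refers to $m\to\infty$.

For $n\ge m$, let $\Pi_n=\prod_{k=m+1}^n(1-\gamma_k\eta_k)^{-1}\asymp e^{\Gamma_n-\Gamma_m}$. For $k>m$ we have $\theta_k=1$, so the modified $\gamma_k$ is at most the original one. Hence $\Pi_n\le C(n/m)^\kappa$, and $\Pi_n$ is at most a constant times the original $e^{\Gamma_n}$.

*Step 1: the normalization.* By Lemma 13, for $n_1\le j\le m$,
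$$\mathbb E_m\sum_{n\ge j}\frac{e_n}n\max(1,n/m)^\kappa\le C\big(j^{2\sigma-r'}+m^{2\sigma-5\sigma d/2}\big)\le Cj^{-\sigma/2}.$$
Choose $j_m\le m$ with $j_m\to\infty$. If $\sum\eta_k/k=\infty$, let it grow so slowly that $\sum_{j_m<k\le m}\eta_k/k\to\infty$.

By Markov's inequality and Lemma 14, there is an event of $\mathbb P_m$-probability at least $1/2$ with two properties. First, (16) and (17) hold for all $n\ge n_1$. Second, the random sum above is at most $Cj^{-\sigma/2}$ for $j=n_1$ and $j=j_m$. We work on this event.

Lemma 10, started at $n_1$, gives $\sup_nY_n\le C$. Started at $j_m$, it gives $Y_m\le Ce^{\Gamma_{j_m}-\Gamma_m}+o(1)$. Started at $m$, it gives
$$T:=\sup_{n\ge m}\Pi_nY_n+\sum_{k>m}\Pi_k\gamma_k\omega_k\Delta_{k-1}\le CY_m+o(1).$$
So $T\le C$ always, and $T=o(1)$ if $\sum\eta_k/k=\infty$. By (16) and (18), $D_n\ge c$ for all $n\ge m$ when $m$ is large.

*Step 2: the error terms.* Let $\tau_n=\zeta_n+m^{10\sigma}n^{-r'}$. For $n\ge m$, we have $\langle L_{k-1}\rangle_n\le n^\sigma Y_n\le Cn^\sigma/\Pi_n$. Therefore
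$$\Pi_n\tau_n\le Cm^{10\sigma}n^{\sigma-r'/2}(n/m)^{\kappa/2}\le Cm^{11\sigma-r'/2}(m/n)^{\sigma/2}.$$
By the choice of $\sigma$,
$$\sup_{n\ge m}\Pi_n\tau_n+\sum_{k>m}\Pi_k\gamma_k\tau_{k-1}=o(p).\tag{22}$$

*Step 3: the deficit.* Let $y_n=\langle\int_{A_k^c}\phi\tilde f_k\rangle_n\in[0,1]$. Then $y_m=0$, because $\phi$ vanishes outside $A$. By (15), (16) and $D_n\ge c$,
$$\max\Big(\int\phi f_n,\int\phi q_n\Big)\le(1+C\Delta_n)y_n+C\tau_n\qquad(n\ge m).\tag{23}$$
Together with (4), this gives, for $k>m$,
$$y_k\le(1-\gamma_k\eta_k)y_{k-1}+\gamma_k\eta_kp+C\gamma_k\omega_k\Delta_{k-1}y_{k-1}+C\gamma_k\tau_{k-1}.\tag{24}$$
By induction on $n$,
$$y_n\le\prod_{k=m+1}^n(1+C\gamma_k\omega_k\Delta_{k-1})\,\Big(p(1-\Pi_n^{-1})+C\sum_{k=m+1}^n\gamma_k\tau_{k-1}\Big).$$
The product is at most $e^{CT}$, so $\sup_ny_n\le Cp$. If $\sum\eta_k/k<\infty$, then $\sup_n\Pi_n=1+o(1)$ and $\sup_ny_n=o(p)$. Whether the series converges or diverges, we thus have $T\sup_ny_n=o(p)$.

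Subtract both sides of (24) from $p$, multiply by $\Pi_k$, and sum over $k$. With (22), this gives
$$\Pi_n(p-y_n)\ge p-CT\sup_ky_k-o(p)=p-o(p).$$
By (23), (18) and (22),
$$\Pi_n\int\phi\,(f-f_n)\ge p-o(p)-C\Pi_nm/n .$$

Now fix $m$ large. The last term tends to $0$ as $n\to\infty$, because $\kappa<1$. So $\liminf_n\Pi_n\|f_n-f\|_\infty>0$ with $\mathbb P_m$-probability at least $1/2$. The same holds with $\Pi_n$ replaced by the original $e^{\Gamma_n}$. Since $\mathbb P_m\ll\mathbb P$, that event has positive $\mathbb P$-probability. ∎

## D Proof of Corollary 7

By (3), $\Gamma_n=\kappa\log n+O(1)$. Parts (i) and (ii) follow from Theorems 6 and 4(ii). Theorem 4(i) gives every exponent below $\min(\kappa,\rho)$. For (iii), it remains to exclude exponents above $\rho$. Let $a_n'=(nh_n^d)^{-1/2}\asymp\epsilon_n/\sqrt{\log n}$. We show that the event $E=\{\|f_n-f\|_\infty=o(a_n')\}$ has probability zero.

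Fix four distinct points $x_1,\dots,x_4$ at which $f>0$. Let $M_n\in\mathbb R^4$ be the vector of values of $(N_n-K_{h_n}\star\langle\tilde f_k\rangle_n)/a_n'$ at these points. It is a sum of martingale increments bounded by $C\Lambda_na_n'=O(1/\sqrt{\log n})$.

By Theorem 3 and Lemma 12, the functions $w_k^{2\eta}q_{k-1}\le q_{k-1}+zf+\Lambda_k\mu_{k-1}$ are almost surely uniformly bounded. They converge to $f$ uniformly near the $x_i$. The predictable covariance of $M_n$ therefore converges almost surely to
$$\frac{(1+\beta)^2}{1+2\beta}\Big(\int K^2\Big)\operatorname{diag}\big(f(x_1),\dots,f(x_4)\big).$$
A martingale array whose increments tend uniformly to zero, and whose predictable covariance has a deterministic limit, converges in law to the centered Gaussian with that covariance [12, Corollary 3.1]. So $M_n$ has a nondegenerate Gaussian limit.

On $E$, the function $\tilde f_k-f-(1-\eta)\lambda_{k-1}(q_0-f)$, with $\lambda_0=1$, is $O(\lambda_k)$ everywhere. By Taylor's formula it is $o(a_k')$ near the $x_i$. The mass of $K_{h_n}$ outside a fixed neighborhood of $0$ is $O(h_n^2)$, and $\lambda_nh_n^2=o(a_n')$. Also $N_n=D_nf+o(a_n')$.

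Hence, on $E$, the distance from $M_n$ to the span of the three vectors of values of $f$, $K_{h_n}\star f$ and $K_{h_n}\star q_0$ tends to $0$. Choose deterministic unit vectors $u_n\in\mathbb R^4$ orthogonal to this span. Then $u_n\cdot M_n\to0$ on $E$. Along a subsequence on which $u_n$ converges, $u_n\cdot M_n$ has a nondegenerate Gaussian limit. This forces $\mathbb P(E)=0$. ∎

## E Proof of Proposition 8

Let $\mathcal G_{k-1}$ be the information available just before the $k$-th pilot batch is drawn. A Rényi entropy is at least minus the logarithm of the largest normalized weight. So, if all $J$ pilot weights lie in $[1/M,M]$, then
$$\eta_k\ge\frac{\log(1+(J-1)M^{-2})}{\log J}.\tag{25}$$

By (17) and (20), almost surely $L_n\le C+e_n$ for large $n$, and $\sum e_n/n<\infty$. Hence there is a finite random $L$ such that
$$\sum_nn^{-1}1\{L_n\le L\}=\infty .$$

Suppose that $L_{k-1}\le L$, and let $M=e^{4(L+1)}$. Since $\int f\log_+w_k\le L+1$, the set $\{w_k>M\}$ has $f$-mass at most $1/4$. The set $\{w_k<1/M\}$ has $f$-mass at most $1/M\le1/4$. So $\{1/M\le w_k\le M\}$ has $q_{k-1}$-mass at least $1/(2M)$. By (25), $\mathbb E[\eta_k\mid\mathcal G_{k-1}]\ge c(L)>0$.

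It follows that $\sum_k\mathbb E[\eta_k\mid\mathcal G_{k-1}]/k=\infty$ almost surely. By Lévy's extension of the Borel–Cantelli lemma, a series of adapted variables in $[0,1]$ and the series of their conditional expectations almost surely converge or diverge together. Thus $\sum\eta_k/k=\infty$, and Corollary 5 gives $\|f_n-f\|_\infty\to0$.

By Scheffé's lemma, $\int|w_k-1|q_{k-1}=\|f-q_{k-1}\|_1\to0$. Letting $M\downarrow1$ in (25) shows that $\mathbb E[\eta_k\mid\mathcal G_{k-1}]\to1$. The strong law for bounded martingale increments then gives $n^{-1}\sum_{k\le n}\eta_k\to1$.

Summation by parts now yields, for every $\varepsilon>0$,
$$\sum_{k<j\le n}\gamma_j(1-\eta_j)\le\varepsilon\log(n/k)+C_\varepsilon .$$
By (3), $\inf_{k\le n}\{\Gamma_n-\Gamma_k-\kappa\log(n/k)\}>-\infty$ for every $\kappa<1+\beta$. Under (A6) we have $\rho\le1/2$, so Theorem 6 gives $\|f_n-f\|_\infty=O(\epsilon_n)$. ∎
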